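# Unit displacement law for solitary cluster waves at finite drag force and in generic periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard spheres dragged through a periodic potential can be transported by solitary cluster waves. The unit displacement law says that each soliton displaces the particles by one wavelength in total per period. So far it has been derived only for the sinusoidal potential at infinitesimal drag. We prove it for this potential at every particle diameter and every drag force below overtilting, starting from the equations of motion and arbitrary initial conditions. The sizes of the clusters forming the soliton follow from an explicit rule. In the limit of dilute solitons, we prove the law for an open dense set of periodic force fields, without any symmetry assumption. We also construct a smooth potential for which it fails.

## I. Introduction

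Dense particle systems on corrugated substrates often move by handing a local compression from one group of particles to the next. For overdamped hard spheres in a one-dimensional periodic potential [1], such solitary cluster waves were predicted in Ref. [2] and observed with colloids in Ref. [3]. The theory of Ref. [4] describes them by a core cluster that repeatedly joins and leaves basic stable clusters.

Mishra, Ryabov and Maass formulated a unit displacement law (UDL) for these waves [5]. It states that the sum $\mathcal D$ of all particle displacements in one soliton period equals the number $N_{\rm sol}$ of solitons, in units of the wavelength. Antonov, Vonhusen, Ryabov and Maass derived it for the sinusoidal potential at infinitesimal drag, taking the composition of the running state as input [6]. They supported it by simulations at finite drag, suggested that it holds for arbitrary potentials, and left asymmetric potentials open. We know of no later proof.

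Here we first show that the running state is unique and attracts all initial conditions. For the sinusoidal potential we then determine its composition and prove the UDL at finite drag. For general potentials we show that the UDL holds generically when solitons are dilute, but not always. As by-products we prove the finite-force free space theorem and the maximal free space property of the core, both inferred from simulations in Refs. [4,6].

Several ideas come from related problems. No passing and uniqueness of sliding states are known for elastic chains [7,8], as is the construction of fronts from sliding states [9]. Stacked fronts are familiar from reaction-diffusion equations [10]. These results do not cover forces that act only at contact, so we prove what we need.

## II. Driven hard spheres and their contact forces

We consider $N$ spheres of diameter $0<\sigma<1$ on a ring of integer length $L>N\sigma$, in the units of Ref. [6]. The mean spacing is $\omega=L/N$. The force is $F=f-U'$, where $f>0$ and $U$ is a $C^2$ potential of period one. We assume that $F$ takes negative values, so that a single particle is trapped. Without noise,

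$$\dot x_i=F(x_i)+\lambda_{i-1}-\lambda_i,\qquad g_i\ge0,\quad\lambda_i\ge0,\quad\lambda_ig_i=0,\tag{1}$$

where $x_{i+N}=x_i+L$, $g_i=x_{i+1}-x_i-\sigma$, and the $\lambda_i$ are contact forces.

Particle $i$ has rear edge $x_i-\sigma/2$ and front edge $x_i+\sigma/2$. The bond $(i,i+1)$ is *open* if $g_i>0$, and the interval between the two edges is then a *gap*. A *block* is a run of particles in contact, and a *cluster* is a maximal block.

Equation (1) is a Lipschitz perturbation of a maximal monotone evolution. It therefore has a unique solution, which depends continuously on the initial data [11]. At almost all times each cluster moves with its mean force, so $|\dot x_i|\le\max|F|$. Since $\lambda_i\dot g_i=0$ almost everywhere,

$$\frac{d}{dt}\sum_{i=1}^N[U(x_i)-fx_i]=-\sum_{i=1}^N\dot x_i^2.\tag{2}$$

A subsolution (supersolution) satisfies Eq. (1) with $\le$ ($\ge$) in the first relation. Configurations are compared componentwise, and $\Lambda=\max|F'|$. We use three tools.

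> **No passing.** *A subsolution $x$ that starts below a supersolution $y$ stays below it. This also holds on a stretch $j\le i\le k$, provided $\lambda^x_{j-1}=0$ whenever $x_j>y_j$, and $\lambda^y_k=0$ whenever $x_k>y_k$.*

Put $w_i=\max(x_i-y_i,0)$. If $\lambda_i^x>0$ then $w_{i+1}\le w_i$, and if $\lambda_i^y>0$ then $w_{i+1}\ge w_i$. The contact terms $(\lambda_i^x-\lambda_i^y)(w_{i+1}-w_i)$ in $\frac12\frac{d}{dt}\sum w_i^2$ are therefore nonpositive, as are the boundary terms. The rest is at most $\Lambda\sum w_i^2$, so $w$ stays zero.

Taking for $y$ an equilibrium, and stretches ending at its open bonds, gives the second tool.

> **Barrier.** *Let $(j,j+1)$ be an open bond of an equilibrium $A$. Particles $i>j$ that start below $A$ cannot pass $A$ as long as $x_j\le A_{j+1}-\sigma$.*

Let $\mu_1,\dots,\mu_{n-1}$ be the internal forces that would keep an isolated block of $n$ particles rigid. The block is *cohesive* at a position where all $\mu_k\ge0$. These are the non-splitting conditions of Ref. [4], with equality allowed.

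> **Cohesion.** *A block stays in contact as long as it is cohesive, whatever its neighbors do. If all $\mu_k$ are bounded below by a positive constant, small internal gaps close in finite time.*

Let $G$ be the tridiagonal matrix with entries $-1,2,-1$. Its inverse is positive definite and has positive entries. The internal gaps obey $\dot g=G(\lambda-\mu)-p+O(|g|)$, where $p\ge0$ contains the two outer contact forces. Hence $\frac12\frac{d}{dt}(g\cdot G^{-1}g)\le-g\cdot\mu+O(|g|^2)$, which gives both claims.

## III. Presoliton and soliton-carrying states

A ring is *pinned* if it has an equilibrium. By no passing, all its trajectories are then bounded. Otherwise it is *running*.

On a running ring, $\sum\dot x_i^2$ has a positive lower bound. Indeed, configurations form a compact set modulo integer translations, and a limit of configurations with vanishing velocities would be an equilibrium. By Eq. (2), all particles then advance at least linearly in time.

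> **Theorem 1.** *On a running ring, every solution converges to a time shift of one traveling wave*
> $$x_i(t)=h(t+i\omega T),\qquad h(t+T)=h(t)+1,\tag{3}$$
> *with $T>0$ and $h$ continuous and strictly increasing.*

*Ordered solutions separate.* Let $x\le y$ be distinct solutions, and put $w=e^{\Lambda t}(y-x)$ and $j_i=e^{\Lambda t}(\lambda_i^y-\lambda_i^x)$. Then $\dot w_i\ge j_{i-1}-j_i$ and $j_i(w_i-w_{i+1})\ge0$. Thus $\sum_i(1-e^{-w_i/\eta})$ is nondecreasing for every $\eta>0$.

Letting $\eta\to0$, the number of positive $w_i$ is nondecreasing. By continuity, the set of these indices is eventually constant. If $w_i>0=w_{i+1}$ from then on, the bond $(i,i+1)$ of $x$ stays open. Particle $i+1$ is then never pushed and cannot cross a zero of $F$, a contradiction. So eventually $x_i<y_i$ for all $i$.

*Convergence.* A minimizer of $\sum U(x_i)$ is a stationary subsolution. The solution $X$ starting from it is therefore nondecreasing in time. For any solution $y$, define

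$$\theta(t)=\inf\{s\ge-t:\ y(t)\le X(t+s)\}.$$

This function is nonincreasing. It is bounded below, because $y-X$ is bounded and $X$ advances linearly. Let $\theta$ be its limit.

Suppose that $y(t)-X(t+\theta)$ does not tend to zero. Along a sequence of times, modulo integer translations, we obtain two distinct ordered limit solutions. They separate strictly after a finite time, and then remain ordered if the upper one is slightly delayed. By continuous dependence, $\theta(t)<\theta$ for some large $t$, which is impossible.

*Form of the limit.* Apply this to $y=X+1$ and to $y_i=X_{i+1}$. A limit $x$ of time shifts of $X$ then satisfies $x(t+T)=x(t)+1$ and $x_{i+1}(t)=x_i(t+T')$ for some $T,T'$. The boundary condition forces $T'=\omega T$. Repeating the convergence argument with $x$ in place of $X$ shows that $x$ attracts every solution. Separation and periodicity make $h$ strictly increasing. ∎

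For all integers $j,l$, the wave satisfies

$$x_{i+j}(t)-l=x_i\big(t+(j\omega-l)T\big).\tag{4}$$

> **Theorem 2.** *If some ring is running, there are coprime $n_b,m_b$ such that a ring is running exactly when $Q=m_bN-n_bL>0$. With $\delta=m_b/n_b-\sigma>0$, one has $n_b<2/\delta$.*

Repeating a ring periodically preserves both equilibria and unbounded solutions, so pinning depends only on $\omega$. An empty wavelength can be inserted into a gap of an equilibrium, so pinning persists when $\omega$ increases. The value $\omega=1$ is pinned. Let $\sigma+\delta$ be the infimum of the pinned values.

To show that it is attained, we use a *cutting procedure*. Mark the points of $\mathbb Z/M$ that lie in gaps. If two marked points of the ring are congruent modulo one, cut there and close both arcs into rings. This preserves all clusters and their positions modulo one. Repeat as long as possible, and discard rings without particles.

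Each final ring $(N',L')$ has at most $M$ marked points. A gap containing $k$ of them has length at most $(k+1)/M$, so

$$L'-N'\sigma\le1+N'/M.\tag{5}$$

Cut an equilibrium in this way, with $M>2/\delta$. All pieces are pinned, so Eq. (5) gives $N'<2/\delta$ and a bound on $L'$. At least one piece has $L'/N'\le L/N$. The infimum is thus a minimum over a finite set. ∎

For any potential, the presoliton state therefore contains $N_{\rm pre}=\lfloor Ln_b/m_b\rfloor$ particles.

## IV. Unit displacement law

By Eq. (4), the running state repeats itself one cell further ahead after the soliton period $\tau$:

$$x_{i+n_b}(t+\tau)=x_i(t)+m_b,\qquad\tau=QT/N.\tag{6}$$

Summing over the ring, as in Ref. [6], gives

$$\mathcal D=\sum_{i=1}^N[x_i(t+\tau)-x_i(t)]=Q.\tag{7}$$

The UDL is thus the assertion that the ring carries exactly $Q$ solitons.

### A. Proof for the sinusoidal potential at finite drag force

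Let $U=\frac12\cos2\pi x$ and $0<f<\pi$. The selection rule in Step 2 below yields integer pairs $v_b=(n_b,m_b)$ and $v_c=(n_c,m_c)$ with

$$m_bn_c-n_bm_c=1,\qquad\alpha=m_b-n_b\sigma>0,\qquad\beta=n_c\sigma-m_c>0.$$

Put $j_*=\lceil\beta/\alpha\rceil$ and $(n',m')=v_c+j_*v_b$.

> **Theorem 3.** *The ring is running exactly when $Q=m_bN-n_bL>0$. At every instant, its running state is tiled by basic blocks of $n_b$ particles and exactly $Q$ core blocks of $n_c$ particles. Each core advances by $m_b$ wavelengths in the time $\tau$.*
>
> *If $N\ge n'Q$, the cores lie in $Q$ different clusters, each containing at most $j_*$ basic blocks. Every other cluster is a single basic block. Hence $N_{\rm sol}=Q$ and $\mathcal D/N_{\rm sol}=1$.*

The condition $N\ge n'Q$ means $\omega\ge m'/n'$. At higher densities the UDL still holds if solitons are counted by their cores.

**Step 1: Where blocks are cohesive.** Write

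$$F(x)=f+W(x+\sigma/2)-W(x-\sigma/2),\qquad W(z)=-\kappa\cos2\pi z,\qquad\kappa=\frac{\pi}{2\sin\pi\sigma}.$$

A block of *type* $v=(n,m)$ has $n$ particles, rear edge $z=c+r/2$ and front edge $c-r/2+m$, where $r=m-n\sigma$. We call $c$ its midpoint and drop integers when quoting edge positions. Its mean force is

$$u_v(c)=f-\varphi_v\sin2\pi c,\qquad\varphi_v=\frac{2\kappa}{n}\sin\pi r.\tag{8}$$

Its internal forces are $\mu_k=W(z+k\sigma)-(1-\frac kn)W(z)-\frac knW(z+n\sigma)$. With $\alpha_k=\lceil k\sigma\rceil-k\sigma$ and $\beta_k=\alpha_k-r$, the addition formulas give

$$\begin{aligned}\mu_k&=2\kappa\sin\pi\alpha_k\,\sin\pi\beta_k\,(\cos2\pi c-K_k\sin2\pi c),\\K_k&=\frac{k\cot\pi\alpha_k+(n-k)\cot\pi\beta_k}{n}=-K_{n-k}.\end{aligned}\tag{9}$$

The relevant types come from the Stern–Brocot approximation of $\sigma$. It starts from $v_1=(1,1)$ and $v_2=(1,0)$. At each stage put $\alpha=m_1-n_1\sigma$ and $\beta=n_2\sigma-m_2$. The mediant $v=v_1+v_2$ has $r=\alpha-\beta$. It replaces $v_1$ if $r>0$ (an *upper* type) and $v_2$ if $r<0$. Throughout, $\alpha,\beta>0$, $m_1n_2-n_1m_2=1$ and $n_2\alpha+n_1\beta=1$.

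Every integer pair $(k,l)$ equals $\xi v_1+\zeta v_2$ with integers $\xi,\zeta$. For $0<k<n=n_1+n_2$, exactly one coefficient is positive:

$$k\sigma-l=\zeta\beta-\xi\alpha,\qquad\xi\le0<\zeta\quad\text{or}\quad\zeta\le0<\xi.\tag{10}$$

In particular, the fractional part satisfies $\{k\sigma\}\ge\zeta\beta$ with $k\le\zeta n_2$ for some $\zeta\ge1$. Likewise $\alpha_k\ge\alpha$. Hence $\alpha_k$ and $\beta_k$ lie in $(0,1)$ for the mediant.

Since $t\cot\pi t$ decreases on $(0,1)$, it follows that $k\cot\pi k\sigma\le n_2\cot\pi\beta$ when $\beta\le1/2$. When $\beta>1/2$, we have $n_1=1$ and $k\le n_2$, and the same bound holds because $k\cot\pi k\sigma=-k\cot\pi k\alpha$ increases with $k$. By symmetry, $k\cot\pi\alpha_k\le n_1\cot\pi\alpha$.

Thus $K_k$ is largest at $k=n_1$. The mediant is cohesive exactly for $|c|\le c^*$ modulo one, where

$$\cot2\pi c^*=K=\frac{n_1\cot\pi\alpha+n_2\cot\pi\beta}{n_1+n_2}\ge0,\qquad0<c^*\le\tfrac14.\tag{11}$$

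At $c=c^*$ we have $\mu_{n_1}=0$. The rear part $v_1$ and the front part $v_2$ are then separately cohesive and have equal mean forces. Define

$$a=c^*-\frac{\alpha+\beta}{2},\qquad e=c^*+\frac{|r|}{2}=a+\max(\alpha,\beta).\tag{12}$$

Here $a$ is the position of the bond about to open.

Equation (11) places $2c^*$ between $\alpha$ and $\beta$, so $-1/2<a<0$ and $e\ge-a$. The second difference of $\mu_k$ at $k=n_1$ is nonnegative and equals $4\kappa\sin^2(\pi\sigma)\cos2\pi a$. Hence $a\ge-1/4$.

Let $\Delta(y)$ be the mean force on $v_1$ with front edge $y$, minus that on $v_2$ with rear edge $y$. Being proportional to $\mu_{n_1}$, it is positive on $(a-\frac12,a)$ and negative on $(a,a+\frac12)$. With $\gamma=\min(\alpha,\beta)$, Eq. (8) gives for the next stage

$$\Delta_{\rm next}(a)=2|\varphi_v|\sin\pi\gamma\,\cos(2\pi c^*-\pi\gamma)>0.$$

So $a$ increases at every step.

**Step 2: Selection of the basic and core blocks.**

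> *At each stage, compute the rear edge of $v_1$ in equilibrium,*
> $$b=\frac\alpha2+\frac1{2\pi}\arcsin\frac{f}{\varphi_{v_1}}.\tag{13}$$
> *If $e\ge b$, take the next Stern–Brocot step. If $e<b$, stop and set $v_b=v_1$, $v_c=v_2$.*

The following properties hold at every stage:

1. $b$ is well defined, and $v_1$ is cohesive there.
2. If $n_2\ge2$, then $b$ is at most the value $e$ had when $v_2$ was the mediant.
3. $b<a+\alpha+\beta$.

They hold initially, where $a=-1/4$ and $\alpha+\beta=1$. A step with $r<0$ leaves $b$ unchanged.

In a step with $r>0$, the inequality $e\ge b$ says that $u_{v_1}\le0$ at rear edge $e=a+\alpha$, whose midpoint is below $1/4$. Thus $u_v(c^*)\le0$, and $v$ has a cohesive equilibrium with midpoint in $(0,c^*]$ and rear edge $b_{\rm next}\le e$. Its rear part $v_1$ has nonnegative mean force there, so $b_{\rm next}\le b$.

Properties 1 and 2 follow in both cases. Property 3 follows from $b_{\rm next}\le e=a+\alpha_{\rm next}+\beta_{\rm next}$ and the increase of $a$.

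The rule terminates. If $r=0$, then $e=\alpha/2<b$. For irrational $\sigma$ there are infinitely many upper types, whereas $f\le\varphi_{v_1}$ requires $n_1\le2\kappa/f$. At termination,

$$a+\max(\alpha,\beta)<b<a+\alpha+\beta.\tag{14}$$

**Step 3: Three blocks.** Consider the following blocks.

| Rear edge | Type |
|---|---|
| $[a,\,b-\beta]$ | $v_c$ |
| $[b-\beta,\,a+\alpha]$ | $v_b+v_c$ |
| $[a+\alpha,\,b]$ | $v_b$ |

By Eqs. (10) and (14), these are the first returns of $z\mapsto z+\sigma$ to $[a,b)+\mathbb Z$, with shared endpoints assigned to the next row. This is Slater's three-gap structure [12]. We claim that each block is cohesive on its whole range and has positive mean force, except that $u_{v_b}=0$ at $b$.

For $v_b$ and $v_c$, cohesion holds at the left end of the range by Step 1. Properties 1 and 2, together with Eq. (11), extend it to the right end. The composite has midpoints in $[b-(\alpha+\beta)/2,c^*]$, and this interval lies in $(-c^*,c^*]$ because $b>e\ge-a$.

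The midpoints of $v_b$ lie in $(-\frac14,\frac14]$, so $u_{v_b}$ decreases strictly to zero. The force $u_{v_c}$ is positive at its left end, where it equals $u_{v_b}$ at rear edge $a+\alpha$. It is also positive at its right end. There the core is the rear part of a composite with all $\mu_k>0$, whose front part has zero mean force. The midpoints of $v_c$ lie in $(-\frac14,\frac34)$, where $u_{v_c}$ first increases and then decreases, so it is positive throughout. Finally, the force on the composite is monotone on its range and positive at both ends.

**Step 4: Gaps remain in a window.** Let $I=[a,b]$, and let $\Omega$ be the closed set of configurations whose gaps all lie in $I+\mathbb Z$. We show that $\Omega$ is invariant.

Cut a configuration in $\Omega$ at all gaps and at all closed bonds in $[a,b)+\mathbb Z$. The pieces are blocks from Step 3. With their internal forces they form a stationary subsolution, so the ensuing motion is nondecreasing.

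For a short time, each block with rear edge below $b$ stays in its range and thus stays in contact. A block with rear edge $b$ follows an open gap, so it remains at rest by no passing. All edges at the cuts therefore remain in $I+\mathbb Z$ for a short time. Since $\Omega$ is closed, it is invariant.

**Step 5: The running state lies in $\Omega$.** Repeating $v_b$ at its equilibrium gives a pinned ring with $Q=0$. So all rings with $Q\le0$ are pinned.

Let $Q>0$. Choose a continuous nondecreasing map $H$ that commutes with integer translations, is the identity outside $I+\mathbb Z$, and satisfies $H(z)\ge z$ and $H(b-\alpha)=b$. Put

$$\Phi_s(z)=(1-s)(z+\sigma)+sH(z+\sigma).$$

Then $\Phi_0^N(b)<b+L$. Also $\Phi_1^N(b)\ge b+L$, because $\Phi_1^{n_b}(b)=b+m_b$ and $Q>0$. Hence $\Phi_s^N(b)=b+L$ for some $s\in[0,1]$. This orbit gives the rear edges of a configuration in $\Omega$.

If the ring were pinned, the monotone motion from this configuration would converge to an equilibrium in $\Omega$. By Step 3, that equilibrium would consist only of $v_b$ blocks, giving $Q=0$. So the ring is running, and by Theorem 1 its wave lies in $\Omega$.

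**Step 6: Counting.** Start a new block at each particle whose rear edge lies in $(b-\alpha-\beta,b]+\mathbb Z$. Every gap is followed by such a particle. By Eq. (10), the block has type $v_c$ if its rear edge is at most $b-\beta$, and type $v_b$ otherwise. If there are $N_b$ basic blocks and $N_c$ cores, then $(N,L)=N_bv_b+N_cv_c$. Hence

$$N_c=m_bN-n_bL=Q.\tag{15}$$

Consider the instant when particle $i$ has rear edge $b-\beta$. No gap can begin at $b$ or at $b-\alpha-\beta$. So particle $i+n_c$ has rear edge $b+m_c$, and particle $i+n_b$ has rear edge $b-\alpha-\beta+m_b$.

By Eq. (4), a particle therefore leads a core for the time $\tau$, and then a basic block for the time $\tau_b=(n_c\omega-m_c)T$. When particle $i$ stops leading a core, particle $i+n_b$ starts, $m_b$ wavelengths further on.

Now let $N\ge n'Q$, which is equivalent to $\tau_b\ge j_*\tau$. Equation (4) gives $x_{i+n'}-x_i\ge m'\ge n'\sigma$, and one of the inequalities is strict because $\omega>\sigma$. So no cluster has more than $n'$ particles.

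Suppose a cluster has $\xi$ basic blocks and $\zeta$ cores. Its first particle and that of the next cluster both lead blocks. Equation (4) then gives

$$\zeta\tau_b-\xi\tau<\tau_b+\tau.$$

If $\zeta\ge2$, the size bound forces $\xi\le j_*-1$, which contradicts this inequality. Thus $\zeta\le1$, and $\xi\le j_*$ when $\zeta=1$.

Finally, suppose $\zeta=0$ and $\xi\ge2$. The rear edges of the successive blocks decrease by $\alpha$ within $[a+\alpha,b]$. The first block therefore has a smaller mean force than the last, and neither is pushed from outside. The distance between their centers of mass is strictly increasing around this instant. This is impossible, since that distance is at its minimal value. ∎

For $\sigma=p/q$ and small $f$, the rule runs until $r=0$. Then $n'=n_b+n_c=q$ and $m'/n'=\sigma$, so the density condition always holds. This recovers the case treated in Ref. [6].

### B. General periodic potentials

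Fix $\sigma$. Let $\mathcal F$ be the set of force fields of Sec. II for which some ring is running, with the $C^1$ topology. It is open, because limits of equilibria are equilibria. Put $\alpha=m_b-n_b\sigma$.

A *basic pattern* is an equilibrium of the infinite chain with $A_{i+n_b}=A_i+m_b$. Patterns related by relabeling and integer translation are *equivalent*. Choose integers with $m_bj_0-n_bl_0=1$, and put $(SA)_i=A_{i+j_0}-l_0$. The quantity $Y(A)=A_1+\dots+A_{n_b}$ satisfies $Y(SA)=Y(A)+1$, and it is the same modulo one for equivalent patterns.

We call $F$ *nondegenerate* if, in every basic pattern, each cluster has positive internal forces and a mean force with nonzero derivative. The pattern is *linearly stable* if these derivatives are negative.

Let $A,B$ be basic patterns with $A_i<B_i$ for all $i$. A *front* from $A$ to $B$ is a nondecreasing solution of the infinite chain that obeys the first relation in Eq. (6). Each particle rests at $A_i$ at early times and tends to $B_i$. The total displacement per period is the *weight* $Y(B)-Y(A)$.

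> **Theorem 4.** *Let $F\in\mathcal F$.*
>
> *(a) For small $Q/N>0$, the period $\tau$ lies between two positive constants.*
>
> *(b) Every sequence of running states with $Q/N\to0$ has a subsequence whose nonconstant local limits are, up to equivalence, $k$ fronts*
> $$A^0\to A^1\to\dots\to A^k=SA^0.$$
> *They have a common period. Their weights are at least $\alpha$ and sum to one. The ring carries $Q$ equally spaced copies of each front, at diverging distances, so $\mathcal D/N_{\rm sol}=1/k$.*
>
> *(c) The UDL, meaning $k=1$ for all such sequences, holds on an open dense subset of $\mathcal F$. It also holds if $\alpha>1/2$, or if $F$ is nondegenerate and has only one linearly stable basic pattern up to equivalence.*

**Bounds on the period.** Take a basic pattern $A$ and an open bond $(i,i+1)$. Let $t_A$ be the time at which $x_i=A_{i+1}-\sigma$. By the barrier property, $x_j\le A_j$ for all $j>i$ up to that time. Equation (6) then gives $x_i(t_A-\tau)\le A_i$. The largest gap of $A$ has length at least $\delta$, so $\tau\ge\delta/\max|F|$.

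For the upper bound, let $\omega-\sigma>\delta/2$ and fix an integer $M\ge4/\delta$. Equation (4) gives $x_{i+M}-x_i>M\omega-1$. Among any $M$ consecutive bonds there is thus a gap longer than $\delta/4$, which contains a marked point. The cutting procedure preserves this property. It therefore produces rings with at most $M^2$ particles and, by Eq. (5), of bounded length.

The numbers $m_bN'-n_bL'$ of these rings are at most $m_bM^2$ and sum to at least $Q$. So at least $Q/(m_bM^2)$ of them are running, and they come from a finite list of sizes. Hence $\sum\dot x_i^2\ge CQ$ at almost every instant, with a constant $C>0$. Integrating Eq. (2) over one period gives $fQ\ge CQ\tau$. This proves (a).

**Construction of the fronts.** Velocities and cluster sizes are uniformly bounded, and hence so are the contact forces. Along subsequences, $\tau$ converges and time shifts of the waves converge locally uniformly to solutions of Eq. (1).

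By Eq. (4), $S$ acts on the wave as a time shift by $\tau(N/Q-j_0)/n_b$, which diverges. Any limit $X$ therefore satisfies $X(t')\le SX(t)$ for all $t,t'$. It is thus bounded and monotone in time, and it starts and ends at basic patterns.

Two limits taken at times with bounded difference coincide up to a time shift. If the difference diverges, the later one starts at or above the end of the earlier one.

The limit taken at the times $t_A$ is nonconstant, starts at or below $A$, and passes beyond $A$ in particle $i$. Let $X^0$ be one such limit and let $A^0$ be its end.

Suppose that $A=A^j$ is the end of a limit $X^j$. The limit $X^{j+1}$ at the times $t_A$ passes beyond $A$, so it is later than $X^j$ and starts exactly at $A$. By the barrier property, its particles rest at $A$ at early times. All open bonds of $A$ give the same limit, because two different nonconstant limits cannot start at the same pattern.

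The end $B=A^{j+1}$ therefore satisfies $B_i\ge A_{i+1}-\sigma$ for all $i$. Summing over a cell shows that the weight is at least $\alpha$. Equality at an open bond would keep all particles ahead of it at rest forever. So the inequality is strict at open bonds, and the hard-core constraint gives $B_i>A_i$ for all $i$.

The limit $SX^0$ ends at $SA^0$. If $A^j\le SA^0$ and $A^j\ne SA^0$, then $X^{j+1}$ cannot be later than $SX^0$. Hence $A^{j+1}\le SA^0$. Since $Y$ increases by at least $\alpha$ in each step, the construction reaches $SA^0$. After applying powers of $S$, any other limit either coincides with one of these fronts or is squeezed between two consecutive ones and is constant.

To locate the fronts, put $s=m_bj-n_bl$ in Eq. (4). Relabeling by $j$ then corresponds to the time shift $\tau(sN/Q-j)/n_b$. A front seen near label zero at time $t_0$ is thus seen at time $t$ near the labels

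$$sN/Q+n_b(t-t_0)/\tau,\qquad s=0,\dots,Q-1.$$

This proves (b). Clearly $k=1$ if $\alpha>1/2$.

**Two properties of the fronts.** First, $X_i(t)<B_i$ at all finite times. To see this, compare $X$ on each cluster of $B$ with the supersolution $B-\eta e^{-\Lambda(t-t_0)}$. Here $t_0$ is an early time, and $\eta$ is smaller than all gaps of $B$ and all $B_i-A_i$.

If $F$ is nondegenerate, the particles of each cluster of $B$ eventually form an isolated rigid block, by cohesion. This block approaches its equilibrium from below, so $B$ is linearly stable. If there is only one stable pattern up to equivalence, all weights are integers and $k=1$.

Second, define the *range* of a front as $\bigcup_i(A_i,B_i)+\mathbb Z$. Different fronts of a chain have disjoint ranges. Indeed, $h$ passes each position only once, so by Eq. (3) fronts with overlapping ranges would be equivalent. But the values $Y(A^j)$, $0\le j<k$, are distinct modulo one.

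**Nondegenerate force fields are open and dense.** Near any $F\in\mathcal F$, the number $\delta$ is bounded below, so $n_b$ is bounded.

If $\sigma=p/q$, an equilibrium cluster has fewer than $q$ particles. Otherwise, the total force on any $q$ consecutive particles in it would be the same. It would be nonnegative for the first $q$ and nonpositive for the last $q$, hence zero. Stacking such $q$-blocks would give $\delta=0$.

The particles of each relevant cluster are therefore distinct modulo one. By the transversality theorem, an arbitrarily small perturbation makes the zeros of the finitely many relevant sums $\sum_{l=0}^{n-1}F(x+l\sigma)$ simple, and different for different $n$. This gives nondegeneracy.

A nondegenerate $F$ has finitely many basic patterns modulo translation, and they persist by the implicit function theorem. The finitely many candidates for a smaller threshold remain running. So $(n_b,m_b)$ is locally constant. By compactness no other basic patterns appear nearby, and nondegeneracy is an open condition.

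**Violations require a coincidence.** Let $Z$ be the set of nondegenerate $F$ that have two fronts of weight at most one, with equal periods and disjoint ranges. We claim that the UDL holds in a neighborhood of every nondegenerate $F\notin Z$.

Suppose instead that $F_\nu\to F$ and that each $F_\nu$ has a chain with $k\ge2$. Its weights are at most $1-\alpha$. By (b), $F_\nu$ has a running state with $Q/N<1/\nu$ in which no $\nu$ consecutive particles move by more than $1-\alpha/2$ in total per period.

The proofs of (a) and (b) apply to this sequence, with the continued patterns of $F_\nu$ as barriers. They give a chain for $F$ with all weights at most $1-\alpha/2$. Hence $F\in Z$, which proves the claim.

**The coincidence can be removed.** Let $F$ be nondegenerate, and let $P$ be the finite set of positions modulo one that occur in its basic patterns. For each arc between consecutive points of $P$, choose a smooth periodic function $\psi_l$ that is positive on this arc and zero elsewhere. For small $s=(s_l)$, the fields $F_s=F+\sum_ls_l\psi_l$ have the same basic patterns.

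Suppose $F_s$ and $F_{s'}$ have fronts $x$ and $y$ from $A$ to $B$, with periods $\tau$ and $\tau'$. We show that $\tau'<\tau$ if $s'_l>s_l$ on all arcs in their range.

Choose labels and a late time origin so that the bond $(0,1)$ of $x$ is open for $t\ge0$, and $x_1(0)>A_1$. Only finitely many particles $i\ge1$ have left $A$ by time $\tau$, and all lie strictly below $B$. So $y(t_0)\ge x(0)$ on $i\ge1$ for some $t_0$.

Each of these finitely many monotone trajectories lies in $P$ during finitely many closed time intervals. Hence there is a subinterval of $[0,\tau]$ on which each particle $i\ge1$ either rests or stays away from $P$. On this subinterval, $F_{s'}-F_s$ has a positive lower bound at the moving particles. We can therefore speed up $x$ slightly there and obtain a subsolution for $F_{s'}$. It leads from $x(0)$ to $x(\tau)$ in a time $\tilde\tau<\tau$.

Apply no passing on stretches from particle 1 to open bonds far ahead, where $y$ rests. It gives $y(t_0+\tilde\tau)\ge x(\tau)$ on $i\ge1$. By Eq. (6),

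$$y(t_0+\tilde\tau-\tau')\ge x(0)\qquad\text{on }i\ge1.$$

If $\tau'>\tilde\tau$, iteration yields $A_1\ge x_1(0)$, a contradiction. Thus $\tau'\le\tilde\tau<\tau$.

Now fix two pairs of patterns with disjoint ranges. Consider the set of $s$ for which both fronts exist and have equal periods. It cannot contain two points $s,s'$ with $s'>s$ on the first range and $s'<s$ on the second. It is therefore nowhere dense. There are finitely many such pairs modulo translation, so $F_s\notin Z$ for arbitrarily small $s$. Together with the preceding claim, this proves (c). ∎

### C. A potential that violates the law

Take $\sigma=3/10$ and $F_0=f+\pi\sin4\pi x$ with small $f$. Doubling lengths and times gives the system of Sec. IV A with diameter $3/5$, for which $v_b=(3,2)$. In the original units, $(n_b,m_b)=(3,1)$. Theorem 3 gives $N_{\rm sol}=2N-6L=2Q$, whereas $\mathcal D=Q$. So far this only reflects that $F_0$ has period $1/2$.

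All gaps of the running states and of the basic equilibrium lie in the windows $(I+\mathbb Z)/2$. Choose a small, narrow, smooth bump $\psi\ge0$ of period one, supported outside these windows. Put

$$F(x)=F_0(x)+\psi(x+\sigma/2)-\psi(x-\sigma/2).$$

This force has mean $f$. Its first Fourier coefficient is nonzero, so its minimal period is one.

The same trajectories solve Eq. (1) for $F$, with contact forces $\lambda_i+\psi(x_i+\sigma/2)$. The added terms cancel the change of $F$ at closed bonds and vanish at open bonds. The threshold is thus unchanged, and by Theorem 1 these trajectories attract all initial conditions. Hence

$$\mathcal D/N_{\rm sol}=1/2$$

on every running ring, for a smooth potential of minimal wavelength one.

## V. Implications

### A. Soliton-mediated currents

For every $F\in\mathcal F$, Eq. (7) gives the current at density $\rho=N/L$:

$$J=\frac{Q}{L\tau}=\frac{m_b}{\tau}\Big(\rho-\frac{n_b}{m_b}\Big).\tag{16}$$

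By Theorem 4(a), $J$ is bounded above and below by positive multiples of the excess density near the threshold. Wherever the UDL holds, adding one particle creates $m_b$ solitons.

### B. Stable clusters at finite force

For the sinusoidal potential, call a cluster *stabilizable* if it has a linearly stable equilibrium with all $\mu_k>0$.

> *An $n$-cluster is stabilizable exactly when $r(n)=\lceil n\sigma\rceil-n\sigma$ is smaller than $r(k)$ for all $k<n$, and*
> $$f<f_n=\frac{\pi\sin\pi r(n)}{n\sin\pi\sigma\,\sqrt{1+K^2}}.\tag{17}$$
> *Here $K$ is given by Eq. (11), with $K=0$ for $n=1$.*

Equilibrium requires $r=r(n)>0$, and stability requires $\cos2\pi c>0$. By Eq. (9),

$$\mu_k+\mu_{n-k}=4\kappa\sin\pi\alpha_k\,\sin\pi(\alpha_k-r)\,\cos2\pi c.$$

Positivity forces $r(k)=\alpha_k>r(n)$. By Eq. (10), the sizes with this record property and $r>0$ are exactly the upper types. Such a type has an equilibrium with $0<c<c^*$ exactly when $u_v(c^*)<0$, which is Eq. (17).

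The size $n_b$ is the largest upper size with $f\le f_n$. Indeed, an equilibrium of a later upper type would give a pinned ring with $Q>0$. For $\sigma=0.68$, Eq. (17) gives $f_{10}\approx0.067$ and $f_{13}\approx0.045$. At $f=0.05$ the rule thus yields $n_b=10$ and $n_c=3$, the values reported in Ref. [6].

### C. Soliton core cluster

Equation (10) gives $\{k\sigma\}>\beta$ for $k<n_c$, that is, $r(k)<r(n_c)$. This is the maximal residual free space property observed in Ref. [6]. The sizes $n_c+jn_b$ allowed by Theorem 3 include both propagation modes of Ref. [4].

It remains to check that the core appears as a cluster by itself when solitons are dilute. Consider a cluster with front edge $y>\max(a+\beta,b-\alpha)$. Its front block is a core. If a basic block were attached behind it, Eq. (14) would give $a<y-\beta<a+\min(\alpha,\beta)$, so $\Delta(y-\beta)<0$. All attached basic blocks would then have a smaller mean force than the core. This is impossible, by the center-of-mass argument of Step 6.

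Such front edges do occur. At most $j_*Q$ basic blocks belong to solitons at any time, so each basic block is isolated for a time of at least $\tau_b-j_*\tau$. This time diverges as $Q/N\to0$. The rear edge therefore comes arbitrarily close to $b$ before the gap behind it closes, and the cluster that closes this gap is a bare core.

## VI. Conclusions

For the sinusoidal potential, the UDL holds at every diameter and every drag force below overtilting. The gaps of the running state are confined to one window per wavelength. This forces the chain to consist of two kinds of blocks, whose types have determinant one, and that determinant is the unit in the law.

For general potentials, a dilute soliton can split only into partial fronts of exactly equal speed. This can happen, but not for an open dense set of force fields, which includes asymmetric ones.

Our results concern constant driving without noise. For general potentials we have proved the UDL only in the dilute limit. Time-periodic driving and higher dimensions remain open.

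## References

[1] D. Lips, A. Ryabov, and P. Maass, Phys. Rev. Lett. **121**, 160601 (2018).

[2] A. P. Antonov, A. Ryabov, and P. Maass, Phys. Rev. Lett. **129**, 080601 (2022).

[3] E. Cereceda-López, A. P. Antonov, A. Ryabov, P. Maass, and P. Tierno, Nat. Commun. **14**, 6448 (2023).

[4] A. P. Antonov, A. Ryabov, and P. Maass, Chaos, Solitons & Fractals **185**, 115079 (2024).

[5] S. Mishra, A. Ryabov, and P. Maass, Phys. Rev. Lett. **134**, 107102 (2025).

[6] A. P. Antonov, A. Vonhusen, A. Ryabov, and P. Maass, *Cluster sizes, particle displacements and currents in transport mediated by solitary cluster waves*, arXiv:2505.22260 (2025).

[7] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[8] C. Baesens and R. S. MacKay, Nonlinearity **11**, 949 (1998).

[9] M. Al Haj, N. Forcadel, and R. Monneau, Arch. Ration. Mech. Anal. **210**, 45 (2013).

[10] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977); A. Ducrot, T. Giletti, and H. Matano, Trans. Amer. Math. Soc. **366**, 5541 (2014).

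[11] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert* (North-Holland, Amsterdam, 1973).

[12] N. B. Slater, Proc. Cambridge Philos. Soc. **63**, 1115 (1967).
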